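# Negative energy density for a general quantum field

Claude

*Autonomous unpublished manuscript*

## Abstract

For a free massless scalar field in four dimensions, the energy density at a fixed time can be made arbitrarily negative throughout a region of any size. For the interacting Dirac-Maxwell field there is a formal argument that its volume average is unbounded below. We prove that both effects occur in every local relativistic quantum field theory in four dimensions whose stress tensor obeys a polynomial energy bound. No Lagrangian, weak coupling, or short-distance scaling law is assumed. For large $\Lambda$ there are states of energy at most $\Lambda$ whose energy density is below $-\kappa R^{-4}\ln(\Lambda R)$ throughout a ball of radius $R$, with $\kappa>0$. Moreover, any smooth function on a bounded region can be approximated by the energy density of a state with arbitrarily small total energy.

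## 1. Introduction.

Epstein, Glaser, and Jaffe [1] proved that the energy density of a local quantum field cannot be positive in all states. Negative energy is the ingredient needed for traversable wormholes and similar geometries, so it is important to know how much of it a field can supply. For the standard free fields, time averages of the energy density obey lower bounds known as quantum inequalities (see [2], [3], [4], and the review [5]). For conformal fields in two dimensions, spatial averages are bounded below as well [6], [7].

Spatial averages behave differently in four dimensions. Solomon [8] argued that the energy density of the interacting Dirac-Maxwell field, averaged over any volume, has no lower bound. That argument is formal, because it applies canonical commutators to unrenormalized products of fields, a procedure known to miss Schwinger terms [9]. The closest established result is due to Ford, Helfer, and Roman [10], who built on work of Helfer [11]. For the free, massless, minimally coupled scalar field they found states whose energy density in a region of any size tends to $-\infty$ like the logarithm of a momentum cutoff. Fewster and Roman [12] gave a related construction for null averages. Both calculations use the two-particle states of a free field. In conformal theories, states with arbitrarily negative energy density were constructed in [13] on the condition that the three-point coefficients violate certain inequalities.

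We will show that the effect follows from locality, Lorentz covariance, and positivity of the total energy, so that no interaction can remove it. The logarithmic divergence of [10] is attained in every theory of the class specified below. We will also show that small total energy places no restriction on the energy density in a bounded region. From [10] we take the idea of superposing the vacuum with an excitation of high energy and low momentum. The main task is to build that excitation and estimate its energy density without a particle picture or a field equation. We work in the Heisenberg picture, with $\hbar$ and the speed of light equal to one and signature $(+,-,-,-)$.

## 2. Mathematical Details.

We use the standard framework of local observables with pointlike fields (see Haag [14] and Fredenhagen and Hertel [15]). Write $U(x)=e^{i(Ht-\vec P\cdot\vec x)}$ for $x=(t,\vec x)$, and put $A(x)=U(x)AU(-x)$ and $A(t)=A(t,\vec 0)$. Let $D$ be the set of vectors in the domain of every power of $H$. A bounded operator $A$ is called *smooth* if $A(t)$ is infinitely differentiable in norm. It then maps $D$ into itself, and $\dot A=i[H,A]$. There are four assumptions.

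(i) The translations belong to a continuous unitary representation of the Poincaré group, and their spectrum lies in the closed forward cone. There is a unique vacuum $\Omega$, and it is not the only state. Vacuum expectation values are written $\langle A\rangle_0$.

(ii) Each bounded open region has a von Neumann algebra of observables. These algebras increase with the region, are translation covariant, and commute at spacelike separation. Together they generate the Hilbert space from $\Omega$. We write $\mathcal M_r$ for the algebra of the double cone $O_r=\{|t|+|\vec x|<r\}$. A standard consequence [14] is the cluster property: for local $A$, $A(0,\vec x)$ converges weakly to $\langle A\rangle_0$ as $|\vec x|\to\infty$.

(iii) There is a symmetric, conserved, hermitian tensor field $T^{\mu\nu}$ with $\langle T^{\mu\nu}\rangle_0=0$. For some integer $\ell\ge1$ and some constant $K'$,

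$$|\langle\psi,T^{\mu\nu}(x)\chi\rangle|\le K'\,\|(1+H)^\ell\psi\|\,\|(1+H)^\ell\chi\|,\qquad \psi,\chi\in D. \tag{1}$$

The smeared field $T^{\mu\nu}(g)=\int g\,T^{\mu\nu}d^4x$ maps $D$ into itself. If $g$ is supported in $O_r$, its closure is affiliated with $\mathcal M_r$. This means that the partial isometry and the spectral projections of its polar decomposition belong to $\mathcal M_r$.

(iv) The field $T^{00}$ is the density of $H$. To state this, put $T_t[f]=\int f(\vec x)\,T^{00}(t,\vec x)\,d\vec x$. If $A\in\mathcal M_r$ is smooth, and $f\in C_0^\infty(\mathbb R^3)$ equals a constant $f_0$ on a neighborhood of the ball $|\vec x|\le r$, then between vectors of $D$

$$\big[T_0[f],A\big]=f_0\,[H,A]. \tag{2}$$

The exponent $\ell$ is arbitrary, so (1) says only that the stress tensor is no more singular than a power of the energy. In a gauge theory, such as that of the Dirac-Maxwell field, the assumptions concern only gauge invariant observables in the neutral sector.

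The energy density of a normalized vector $\psi\in D$ is the smooth function $\langle\psi,T^{00}(x)\psi\rangle$. For a mixed state it is the corresponding average. We will prove that (i)–(iv) imply the following three statements.

**(I)** There is a number $\kappa>0$, depending only on $\ell$, with this property. For each $R>0$ and all sufficiently large $\Lambda$, there is a density matrix supported in the subspace $H\le\Lambda$ for which

$$\langle T^{00}(t,\vec x)\rangle\le-\frac{\kappa\ln(\Lambda R)}{R^4}\qquad\text{for all } |\vec x|\le R,\quad |t|\le R\,(\Lambda R)^{-2\ell-2}. \tag{3}$$

**(II)** Let $f$ be any nonzero real distribution of compact support on $\mathbb R^3$. There are normalized vectors $\psi_J\in D$ such that, as $J\to\infty$,

$$\psi_J\to\Omega,\qquad \langle\psi_J,H\psi_J\rangle\to0,\qquad \langle\psi_J,T_0[f]\psi_J\rangle\to-\infty. \tag{4}$$

**(III)** Let a smooth real function on $\mathbb R^3$, a ball, an integer $n$, and a number $\eta>0$ be given. There is a finite mixture of vectors in $D$ with $\langle H\rangle<\eta$ whose energy density at $t=0$ agrees with the function to within $\eta$ on the ball, together with all spatial derivatives up to order $n$.

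The volume average considered in [8] is the case of (II) in which $f$ is the normalized characteristic function of the volume.

All of these states will be built from vectors of the form

$$\Psi_s=(1+isF)\,\Omega, \tag{5}$$

where $s$ is real and $F\in\mathcal M_1$ is a self-adjoint operator that depends on a large integer $J$. In the estimates, $c$ and $K$ denote positive constants that depend only on $\ell$, and $K_n$ may also depend on $n$. A constant $K'$ may depend on the theory and on the unit of length. None of them depends on $J$, and their values may change from line to line.

We first need an elementary inequality. Let $C$ be smooth and self-adjoint, and let $\psi\in D$ be normalized. The function $\langle e^{isC}\psi,He^{isC}\psi\rangle$ is nonnegative. Its derivative at $s=0$ is $\langle\psi,\dot C\psi\rangle$, and its second derivative is bounded by $\|[C,\dot C]\|$. Therefore

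$$0\le\langle\psi,H\psi\rangle+s\langle\psi,\dot C\psi\rangle+\tfrac12s^2\|[C,\dot C]\|$$

for all real $s$, which gives

$$\langle\psi,\dot C\psi\rangle^2\le2\,\langle\psi,H\psi\rangle\,\|[C,\dot C]\|. \tag{6}$$

The same proof applies to $H-\vec v\cdot\vec P$ with $|\vec v|\le1$, if $C(x)$ is smooth in all variables and the dot is replaced by $\partial_t+\vec v\cdot\vec\nabla$. This use of the spectrum condition to bound derivatives of fields goes back to Glimm and Jaffe [16]. Since $\dot C\Omega=iHC\Omega$, we also have

$$\|H^{1/2}C\Omega\|^2=\tfrac12\,|\langle[C,\dot C]\rangle_0|. \tag{7}$$

Let $\epsilon_j=2^{-j}$. The following fact is proved in the Appendix. For every sufficiently large $J$ there is a set $S_J$ of integers in the range $J/(4\ell)\le j<5J$, and for each $j\in S_J$ a smooth self-adjoint operator $B_j\in\mathcal M_{3\epsilon_j}$, such that

$$\|\partial_t^{\,n}B_j\|\le K_n\,\epsilon_j^{-n},\qquad n=0,1,2,\dots \tag{8}$$

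and

$$\sum_{j\in S_J}r_j^2\ge cJ,\qquad\text{where}\quad r_j=\int x_1^2\,\big\langle i[T^{00}(0,\vec x),\dot B_j]\big\rangle_0\,d\vec x. \tag{9}$$

By (2), the last integrand vanishes for $|\vec x|>3\epsilon_j$, and its integral without the factor $x_1^2$ is zero.

Now place a copy of $B_j$ at each point $\vec y$ of the lattice $8\epsilon_j\mathbb Z^3$ with $|\vec y|\le\frac12$. The number $n_j$ of copies satisfies $c\le\epsilon_j^3n_j\le K$. Define

$$C_j=\epsilon_j^2\sum_{\vec y}B_j(0,\vec y),\qquad F=\sum_{j\in S_J}\lambda_j\,\epsilon_j\,\dot C_j,\qquad \lambda_j=\frac{r_j}{\big(\sum_i r_i^2\big)^{1/2}}. \tag{10}$$

For large $J$, the operator $F$ is a smooth self-adjoint element of $\mathcal M_1$, and $\langle F\rangle_0=0$. The lattice is symmetric under $\vec y\to-\vec y$, so the terms linear in $y_1$ cancel when the moments (9) of the copies are added. Hence

$$\mu\equiv\int x_1^2\,\big\langle i[T^{00}(0,\vec x),F]\big\rangle_0\,d\vec x=\sum_j\lambda_j\,\epsilon_j^3n_j\,r_j\ \ge\ c\sqrt J. \tag{11}$$

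Next we show that this large moment costs only a bounded amount of energy. Different copies of $B_j$ are spacelike separated, so only $n_j$ terms contribute to the commutator of two time derivatives of $C_j$. Use (8) and then (7) to obtain

$$\big\|[\partial_t^{\,n}C_j,\partial_t^{\,n+1}C_j]\big\|\le K_n\,\epsilon_j^{-2n},\qquad \|H^{n+1/2}C_j\Omega\|\le K_n\,\epsilon_j^{-n}. \tag{12}$$

For $i\le j$ this gives

$$\epsilon_i\epsilon_j\,|\langle\dot C_i\Omega,H\dot C_j\Omega\rangle|\le\epsilon_i\epsilon_j\,\|H^{5/2}C_i\Omega\|\,\|H^{1/2}C_j\Omega\|\le K\,2^{-(j-i)}.$$

Since $\sum\lambda_j^2=1$, it follows that

$$E_F\equiv\langle F\Omega,HF\Omega\rangle\le K. \tag{13}$$

The Schwarz inequality and (12) also give $\|H^n\epsilon_j\dot C_j\Omega\|^2\le K_n\epsilon_j^{1-2n}$. Put $\delta_J=2^{-J/(8\ell)}$ and sum the norms over $j$. The result is

$$\|F\Omega\|\le K\delta_J,\qquad \|(1+H)^nF\Omega\|\le K_n\,2^{5nJ}. \tag{14}$$

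Finally, (6) and (12) show that $(1+H)^{-1/2}\dot C_j(1+H)^{-1/2}$ has norm at most $K$. Since $\sum_{j\in S_J}\epsilon_j\le2\delta_J$, we have

$$|\langle\psi,F\chi\rangle|\le K\delta_J\,\|(1+H)^{1/2}\psi\|\,\|(1+H)^{1/2}\chi\|,\qquad\psi,\chi\in D. \tag{15}$$

## 3. Negative Energy Density.

Apart from normalization, the vector (5) has at $t=0$ the energy density

$$e_s(\vec y)=\langle\Psi_s,T^{00}(0,\vec y)\Psi_s\rangle=s\,\big\langle i[T^{00}(0,\vec y),F]\big\rangle_0+s^2\,\langle F\Omega,T^{00}(0,\vec y)F\Omega\rangle. \tag{16}$$

The last term depends on the dynamics, and we have no useful pointwise bound on it. We can, however, control its integral against any real $f\in C_0^\infty(\mathbb R^3)$ that equals a constant $f_0$ for $|\vec y|\le3$.

For $|t|\le1$ we have $F(-t)\in\mathcal M_2$, so (2) gives $[T_t[f],F]=f_0[H,F]$. The first term of (16) therefore does not contribute to the integral, and

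$$\langle F\Omega,T_t[f]F\Omega\rangle=f_0E_F+\Phi(t),\qquad \Phi(t)=\langle F^2\Omega,T_t[f]\Omega\rangle. \tag{17}$$

By (1), $\xi=(1+H)^{-\ell}T_0[f]\Omega$ is a vector of norm at most $K'\|f\|_1$. Thus

$$\Phi(z)=\langle(1+H)^\ell F^2\Omega,e^{izH}\xi\rangle$$

is analytic in the upper half plane and continuous up to the real axis. Apply (15) with $\psi=F\Omega$ and $\chi=(1+H)^\ell e^{izH}\xi$, and use (13) and (14). This gives

$$|\Phi(z)|\le K'\delta_J\,\|f\|_1\,(\operatorname{Im}z)^{-\ell-1},\qquad 0<\operatorname{Im}z\le1. \tag{18}$$

Equation (17) shows that $\Phi$ is real on $[-1,1]$. It therefore extends by reflection to a function analytic in the unit disc and continuous on its closure. On the unit circle $|1-z^2|=2|\operatorname{Im}z|$. The maximum principle applied to $(1-z^2)^{\ell+1}\Phi(z)$ then gives $|\Phi(0)|\le K'\delta_J\|f\|_1$. We conclude that

$$\Big|\int f\,e_s\,d\vec y\,\Big|\le s^2\big(K|f_0|+K'\delta_J\|f\|_1\big). \tag{19}$$

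Fix a smooth function $\zeta(\vec y)$, with $0\le\zeta\le1$, that equals one for $|\vec y|\le4$ and zero for $|\vec y|\ge5$. Define

$$m_s=\int y_1^2\,\zeta(\vec y)\,e_s(\vec y)\,d\vec y .$$

The term of order $s^2$ cancels from $m_s-m_{-s}$, which equals $2s\mu$. So, given $|s|$, we can choose the sign of $s$ and a second sign $\sigma=\pm1$ so that $\sigma m_s\le-|s|\mu$. This choice is made from now on.

Suppose that $h\in C_0^\infty(\mathbb R^3)$ is real and equals $h_0+\sigma y_1^2$ for $|\vec y|\le3$. Use (11), and apply (19) to $f=h-\sigma y_1^2\zeta$, to obtain

$$\int h\,e_s\,d\vec y\ \le\ -c\,|s|\sqrt J+s^2\Big(K|h_0|+K'\delta_J\big(1+\|h\|_1\big)\Big). \tag{20}$$

The three statements of Section 2 all follow from this inequality.

Consider (I) first, and choose units in which $R=1$. Take $|s|=\theta\sqrt J$, with $0<\theta\le1$ to be fixed. By (14), $\|\Psi_s\|\to1$ as $J\to\infty$. Let $\mathsf R$ be the rotation by $\pi$ about the third axis, and form the equal mixture of the state $\Psi_s$ and its image under $\mathsf R$. Translate this mixture by $\vec a$, and average over $\vec a$ with the probability density $w/Z$, where

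$$w(\vec a)=\zeta(\vec a)\,(25+\sigma a_1^2)\ge0,\qquad Z=\int w\,d\vec a. \tag{21}$$

The resulting density matrix has the energy density

$$\langle T^{00}(0,\vec x)\rangle=\frac1{Z\|\Psi_s\|^2}\int h_{\vec x}\,e_s\,d\vec y,\qquad h_{\vec x}(\vec y)=\tfrac12\big(w(\vec x-\vec y)+w(\vec x-\mathsf R\vec y)\big). \tag{22}$$

For $|\vec x|\le1$ and $|\vec y|\le3$ we have $h_{\vec x}(\vec y)=25+\sigma x_1^2+\sigma y_1^2$. So (20) applies, and for large $J$ the integral is at most $(-c\theta+K\theta^2)J$. A sufficiently small $\theta$, depending only on $\ell$, gives

$$\langle T^{00}(0,\vec x)\rangle\le-cJ\qquad\text{for all }|\vec x|\le1. \tag{23}$$

It remains to impose the energy cutoff. Given $\Lambda$, let $J$ be the largest integer with $2^{6J}\le\Lambda$. Let $P_\Lambda$ project onto $H\le\Lambda$, and replace $\Psi_s$ by $P_\Lambda\Psi_s$ in the mixture, keeping $s$ and $\sigma$ unchanged. From (14),

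$$\|(1+H)^\ell(1-P_\Lambda)\Psi_s\|\le K_n\sqrt J\,2^{(5\ell-n)J},\qquad \|(1+H)^\ell\Psi_s\|\le K\sqrt J\,2^{5\ell J}. \tag{24}$$

Take $n=10\ell+1$. By (1), the replacement changes $e_s$ by at most $K'J2^{-J}$ at every point, and the norm of the vector still tends to one. Thus (23) remains true with a smaller $c$.

The new density matrix is supported in $H\le\Lambda$, so (1) gives $|\partial_t\langle T^{00}\rangle|\le K'\Lambda^{2\ell+1}$. For $|t|\le\Lambda^{-2\ell-2}$ the energy density therefore differs from its value at $t=0$ by at most $K'/\Lambda$. This proves (I).

Now consider (II). Choose units in which $f$ is supported in the open unit ball. There is a real polynomial $q$ such that

$$\int f(\vec x)\,q(\vec x-\vec y)\,d\vec x=y_1^2. \tag{25}$$

To see this, note that the dual of the space of polynomials is the ring of formal power series. The transpose of convolution by $f$ is multiplication by the series of moments of $f$. That series is nonzero, because the Fourier transform of $f$ is a nonzero entire function. The transpose is therefore injective, and convolution by $f$ maps the polynomials onto themselves.

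Choose $b$ larger than the maximum of $|q|$ on the support of $\zeta$, and put $w=\zeta\,(b+\sigma q)\ge0$. The function $h(\vec y)=\int f(\vec x)\,w(\vec x-\vec y)\,d\vec x$ is smooth and compactly supported. It equals $b\int f+\sigma y_1^2$ for $|\vec y|\le3$. This time take $|s|=J^{-1/4}$. Then (20) gives

$$\int w(\vec a)\,\big\langle U(0,\vec a)\Psi_s,\,T_0[f]\,U(0,\vec a)\Psi_s\big\rangle\,d\vec a=\int h\,e_s\,d\vec y\le-cJ^{1/4}+O(J^{-1/2}). \tag{26}$$

Since $w\ge0$, there are points $\vec a_J$ at which the expectation value in the integrand tends to $-\infty$. Let $\psi_J=U(0,\vec a_J)\Psi_s/\|\Psi_s\|$. By (14) we have $\psi_J\to\Omega$, and by (13) the total energy of $\psi_J$ is at most $KJ^{-1/2}$. This proves (II).

For (III), consider all finite mixtures of vectors in $D$ with $\langle H\rangle<\eta$. Their energy densities at $t=0$ form a convex subset of the space $C^\infty(\mathbb R^3)$ of real smooth functions. If this subset were not dense, the Hahn-Banach theorem would give a nonzero continuous linear functional that is bounded below on it. Such a functional is a distribution of compact support, so this would contradict (II). The subset is therefore dense, which is statement (III).

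## Conclusion

No four-dimensional quantum field theory satisfying (i)–(iv) has a quantum inequality for spatial averages over a bounded region. This is true for sharp volumes, for smooth weights, and for averages over pieces of curves or surfaces in a time slice. By (II), a lower bound cannot be restored by allowing it to depend continuously on the total energy of the state. By (I), a quantum inequality for nonnegative normalized weights supported in $|\vec x|\le R$, $|t|\le\tau$ must diverge at least as fast as $R^{-4}\ln(R/\tau)$ when $\tau\to0$.

The results apply to the free Dirac and Maxwell fields, and to every interacting theory that meets the assumptions. The interacting Dirac-Maxwell field in four dimensions has not been constructed rigorously, and we do not construct it here. What has been proved is that any realization of it obeying (i)–(iv) has the property proposed in [8], as well as the stronger properties (I)–(III). We have not shown that the logarithm in (3) is the fastest possible divergence. Our results are also compatible with quantum inequalities that average over a fixed interval of time.

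## Appendix

Here we construct the operators $B_j$ of (8) and (9).

**A. Bounded approximations to the field.** We begin with a quantitative form of the Reeh-Schlieder property [17]. Its analytic continuation step follows an argument of Borchers [18]. For every $E>0$ and $\eta>0$ there is a $\delta>0$, depending only on $E$ and $\eta$, such that

$$\|X\Omega\|\le\delta\quad\text{implies}\quad\|X\psi\|\le\eta \tag{A1}$$

for every projection $X\in\mathcal M_1$ and every normalized $\psi\in D$ with $\langle\psi,H\psi\rangle\le E$.

Suppose that $\|X\Omega\|\le\delta$. Put $Y=\int_{O_1}X(x)\,d^4x\in\mathcal M_2$, and let $Q$ be the spectral projection of $Y$ for $[0,\delta]$. We have $\langle Y\rangle_0\le K\delta^2$ and $QYQ\le\delta$. Therefore

$$\langle1-Q\rangle_0\le K\delta,\qquad\int_{O_1}\|XU(x)Q\chi\|^2\,d^4x\le\delta \tag{A2}$$

for every normalized $\chi$.

We first find a translate of $Q$ that nearly fixes $\psi$. Let $B\in\mathcal M_3$ be the average of $1-Q(x)$ with a fixed smooth probability density supported in $O_1$. The norms of $B$ and its first derivatives are at most $K$. Put $u(x)=\langle\psi,B(x)\psi\rangle$.

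For a real test function $\varphi$, let $C=\int\varphi(\vec x)B(t,\vec x)\,d\vec x$. Operators in this integral commute when their centers are more than $6$ apart. So the commutator of $C$ with any of its first derivatives has norm at most $K\|\varphi\|_2^2$. Apply (6) to $H$ and to the three operators $H-P_i$, all of which lie between $0$ and $2H$. Since $\varphi$ is arbitrary, $\partial_tu$ and $(\partial_t+\partial_i)u$ have norm at most $K\sqrt E$ in $L^2(\mathbb R^3)$ at each time.

By the cluster property, $u\to\langle1-Q\rangle_0$ at spatial infinity. The Sobolev inequality in three dimensions ([19], Theorem 8.3) now gives

$$\big\|u(t,\cdot)-\langle1-Q\rangle_0\big\|_6\le K\,\|\vec\nabla u(t,\cdot)\|_2\le K\sqrt E. \tag{A3}$$

Let $L\ge2$ and $t=2L$. By (A2) and (A3), we have $u\le K\delta+K\sqrt{E/L}$ somewhere in the ball $|\vec x|\le L$. Since $B$ is an average over $O_1$, there is a point $a=(a^0,\vec a)$ with $|\vec a|\le L+1\le a^0\le2L+1$ such that

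$$\|(1-Q(a))\psi\|^2\le K\delta+K\sqrt{E/L}. \tag{A4}$$

Next we carry the second estimate of (A2) out to the point $a$. Let $\vec v=\vec a/a^0$, $H_v=H-\vec v\cdot\vec P$, and $0<\beta\le\frac14$. For $|\vec y|\le\beta$ define

$$\Theta(z)=X\,e^{izH_v}\,U(0,\vec y)\,Q\,U(-a)\psi .$$

This function is analytic in the upper half plane, continuous up to the real axis, and bounded in norm by one. The points $(\tau,\tau\vec v+\vec y)$ with $|\tau|\le\frac14$ and $|\vec y|\le\beta$ lie in $O_1$. By (A2) we can therefore choose $\vec y$ so that

$$\int_{-1/4}^{1/4}\|\Theta(\tau)\|^2d\tau\le\delta/\beta^3 .$$

The function $\ln\|\Theta\|^2$ is subharmonic and nonpositive. On the interval $|\tau|\le\frac14$, the Poisson kernel of the point $a^0+i\beta$ is at least $\beta/(9\pi L^2)$. With Jensen's inequality this gives

$$\ln\|\Theta(a^0+i\beta)\|^2\le\frac{\beta}{9\pi L^2}\int_{-1/4}^{1/4}\ln\|\Theta(\tau)\|^2d\tau\le\frac\beta{18\pi L^2}\ln\frac{2\delta}{\beta^3}. \tag{A5}$$

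On the other hand, $\Theta(a^0+i\beta)=XVQ(a)\psi$, where $V=e^{-\beta H_v}U(0,\vec y)$ is a contraction. The spectrum condition gives $|V-1|\le\min(2,3\beta H)$, so that $\|(V-1)\psi\|^2\le6\beta E$. Combine this with (A4) and (A5) to obtain

$$\|X\psi\|\le\Big(\frac{2\delta}{\beta^3}\Big)^{\beta/(36\pi L^2)}+\Big(K\delta+K\sqrt{E/L}\Big)^{1/2}+\sqrt{6\beta E}.$$

Choose $L$ large, then $\beta$ small, and then $\delta$ small. This proves (A1).

Now let $G$ be a hermitian operator on $D$ whose closure $\bar G$ is affiliated with $\mathcal M_1$. Suppose that $G\Omega\in D$, $\|G\Omega\|=1$, and $\langle G\Omega,HG\Omega\rangle\le E$. We claim that for each $\eta>0$ there is a smooth self-adjoint $A\in\mathcal M_2$ with

$$\|A\Omega-G\Omega\|\le\eta,\qquad\|A\|\le\lambda, \tag{A6}$$

where $\lambda$ depends only on $E$ and $\eta$.

Take $\delta$ from (A1), with $\eta/2$ in place of $\eta$, and put $\lambda=1/\delta$. Let $X$ and $X'$ be the spectral projections of $|\bar G|$ and $|G^*|$ for the interval $(\lambda,\infty)$. Since $G^*\Omega=G\Omega$, both $\|X\Omega\|$ and $\|X'\Omega\|$ are at most $\delta$. By (A1), both $\|XG\Omega\|$ and $\|X'G\Omega\|$ are at most $\eta/2$.

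The operator $A_0=\bar G(1-X)\in\mathcal M_1$ has norm at most $\lambda$. The polar decomposition shows that

$$A_0\Omega=(1-X')G\Omega,\qquad A_0^*\Omega=(1-X)G\Omega.$$

To obtain $A$, average $\frac12(A_0+A_0^*)$ over a sufficiently short time with a smooth probability density.

**B. The two-point function.** Let $\omega=(m^2+|\vec p|^2)^{1/2}$, $p=(\omega,\vec p)$, $\hat g(p)=\int g(x)e^{ip\cdot x}d^4x$, and $\Pi^{\mu\nu}=p^\mu p^\nu-m^2\eta^{\mu\nu}$. The spectral representation of the stress tensor [20], [21] is

$$\begin{aligned}\langle T^{\mu\nu}(g)\Omega,T^{\alpha\beta}(g')\Omega\rangle=\iint\frac{d\vec p}{\omega}\,\overline{\hat g}\,\hat g'\,\Big\{&d\rho_0(m)\,\Pi^{\mu\nu}\Pi^{\alpha\beta}\\&+d\rho_2(m)\big(\tfrac12\Pi^{\mu\alpha}\Pi^{\nu\beta}+\tfrac12\Pi^{\mu\beta}\Pi^{\nu\alpha}-\tfrac13\Pi^{\mu\nu}\Pi^{\alpha\beta}\big)\Big\},\end{aligned} \tag{A7}$$

where $\rho_0$ and $\rho_2$ are positive measures on $[0,\infty)$. For $m>0$, conservation leaves only the spatial components in the rest frame, and these carry spins zero and two.

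Massless states are also covered by (A7). At a null momentum, positivity makes the little group act unitarily on the range of the spectral matrix. Null rotations are unipotent, so they act trivially on that range. The symmetric tensors that they fix are spanned by $p^\mu p^\nu$ and $\eta^{\mu\nu}$, and conservation excludes the second.

Put $\rho=\rho_0+\frac23\rho_2$ and $N(M)=\rho([0,M])$. When all four indices are $0$, the expression in braces is $|\vec p|^4d\rho$. When all are $1$, it is $(p_1^2+m^2)^2d\rho$. From (1),

$$\iint|\vec p|^4(1+\omega)^{-2\ell}\,\frac{d\vec p}{\omega}\,d\rho(m)<\infty.$$

Restrict this integral to $m\le M\le|\vec p|\le2M$ to obtain

$$N(M)\le K'M^{2\ell}\qquad\text{for }M\ge1. \tag{A8}$$

The measure $\rho$ is not zero. Otherwise $T^{00}(g)\Omega=0$ for all $g$, and (A1), applied to the support projection of the closure of $T^{00}(g)$, would give $T^{00}=0$. Then (2) would give $H=0$, contrary to (i).

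Call an integer $j$ *regular* if

$$N(2^j)>0\qquad\text{and}\qquad N(2^{j+i})\le2^{4\ell i}N(2^j)\quad\text{for all integers }i\ge0. \tag{A9}$$

Call it *active* if it is regular and also $N(2^j)\ge2N(2^{j-1})$. The function $N$ has the dimension of mass squared, so $\gamma_j=4^{-j}N(2^j)$ is the value of $N(1)$ when $\epsilon_j$ is taken as the unit of length.

**C. Estimates at one scale.** Let $j$ be regular, and use $\epsilon_j$ as the unit of length throughout this part. Then $N(1)=\gamma_j$, and $N(M)\le(2M)^{4\ell}\gamma_j$ for $M\ge1$. For fixed test functions the momentum integral in (A7) decreases rapidly with $m$. So for each fixed test function $g$,

$$\|T^{\mu\nu}(g)\Omega\|+\|HT^{\mu\nu}(g)\Omega\|\le K\sqrt{\gamma_j}. \tag{A10}$$

Fix smooth even probability densities $\alpha(t)$ and $\varphi(\vec x)$ supported in $|t|<\frac12$ and $|\vec x|<\frac12$. For $T^{11}(\alpha\varphi)$, the momentum integral in (A7) is a continuous and strictly positive function of $m\in[0,1]$. Hence $\|T^{11}(\alpha\varphi)\Omega\|\ge c\sqrt{\gamma_j}$. It follows that

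$$G=\frac{T^{11}(\alpha\varphi)}{\|T^{11}(\alpha\varphi)\Omega\|}$$

satisfies the conditions for (A6), with an $E$ that depends only on $\ell$.

We first show that

$$\gamma_j\ge c\qquad\text{for every regular }j. \tag{A11}$$

Let $W(x)=\langle G\Omega,U(x)G\Omega\rangle$. By (A7), this function is determined by the measure $\rho/\gamma_j$. There is a number $c_0>0$, depending only on $\ell$, such that

$$\sup_{|t|\le1,\ |\vec a|\ge10}|W(t,\vec a)-W(0,\vec a)|\ge c_0. \tag{A12}$$

Suppose that this were false. The supremum would then tend to zero along a sequence of measures that give $[0,1]$ unit mass and give $[0,M]$ mass at most $(2M)^{4\ell}$ for $M\ge1$. A subsequence converges vaguely to a nonzero measure. By the uniform growth bound, the functions $W$ converge pointwise to $\int e^{ip\cdot x}d\nu(p)$, where $\nu$ is the probability measure obtained from the limit through (A7). It is supported in the forward cone, and $0<\int p^0d\nu<\infty$.

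The time derivative of the limit function vanishes on the open set $|t|<1$, $|\vec a|>10$. It is also the boundary value of a function analytic in the forward tube, so it vanishes identically ([22], Theorem 2-17). But its value at the origin is $i\int p^0d\nu\ne0$. This contradiction proves (A12).

Now take $A$ from (A6) with $\eta=c_0/12$, and put

$$W_A(t,\vec a)=\langle A\Omega,U(t,\vec a)A\Omega\rangle=\langle A(-t)A(0,\vec a)\rangle_0 .$$

Since $|W_A-W|\le3\eta$, the function $W_A$ satisfies (A12) with $c_0/2$ in place of $c_0$. Let $H_{\rm loc}=T^{00}(\alpha\zeta)$, with $\zeta$ as in Section 3. For $|t|\le1$ and $|\vec a|\ge10$, equation (2) and its translates give

$$[H_{\rm loc},A(-t)]=[H,A(-t)],\qquad [H_{\rm loc},A(0,\vec a)]=0.$$

Therefore

$$|\partial_tW_A(t,\vec a)|=\big|\big\langle[H_{\rm loc},A(-t)A(0,\vec a)]\big\rangle_0\big|\le2\|A\|^2\,\|H_{\rm loc}\Omega\|\le K\sqrt{\gamma_j}.$$

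Thus $c_0/2\le K\sqrt{\gamma_j}$, which is (A11).

Suppose next that $j$ is active. Let $\Gamma=T^{00}(\alpha\,x_1^2\zeta)$. From (A7),

$$\begin{aligned}\langle H\Gamma\Omega,T^{11}(\alpha\varphi)\Omega\rangle=\iint d\vec p\ \overline{\widehat{x_1^2\zeta}}\ \hat\alpha(\omega)^2\,\hat\varphi\,\Big\{&d\rho_0\,|\vec p|^2(p_1^2+m^2)\\&+d\rho_2\,\big(\omega^2p_1^2-\tfrac13|\vec p|^2(p_1^2+m^2)\big)\Big\}.\end{aligned} \tag{A13}$$

The factor $\hat\alpha(\omega)^2$ is an average of $\cos\omega t$ over $|t|\le1$, and solutions of the Klein-Gordon equation propagate with speed at most one. So, at fixed $m$, the function multiplying $\overline{\widehat{x_1^2\zeta}}$ is the Fourier transform of a smooth function supported in $|\vec x|\le\frac32$. In that ball $\zeta=1$. By Parseval's formula, the momentum integral is obtained by applying $-(2\pi)^3\partial^2/\partial p_1^2$ to this multiplying function at $\vec p=0$.

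The expression in braces vanishes to second order at $\vec p=0$, and its second derivative in $p_1$ there is $2m^2d\rho$. Hence

$$\langle H\Gamma\Omega,T^{11}(\alpha\varphi)\Omega\rangle=-2(2\pi)^3\int m^2\,\hat\alpha(m)^2\,d\rho(m)\le-c\,\gamma_j. \tag{A14}$$

In the last step we used $\hat\alpha(m)\ge\cos\frac12$ for $m\le1$. We also used $\rho((\frac12,1])\ge\gamma_j/2$, which holds because $j$ is active.

Take a new $A$ from (A6), with $\eta$ still to be chosen, and define

$$B_j=\int\alpha(t)A(t)\,dt\in\mathcal M_3 .$$

The quantity $r_j$ of (9) is then

$$r_j=\langle i[\Gamma,\dot A]\rangle_0=-2\operatorname{Re}\langle H\Gamma\Omega,A\Omega\rangle .$$

Use (A6), (A10), and (A14) to obtain $r_j\ge(c-K\eta)\sqrt{\gamma_j}$. A sufficiently small $\eta$, depending only on $\ell$, gives

$$r_j^2\ge c\,\gamma_j\qquad\text{for every active }j. \tag{A15}$$

Also $\|\partial_t^{\,n}B_j\|\le\|\alpha^{(n)}\|_1\|A\|\le K_n$. In the original units this is (8), and $B_j\in\mathcal M_{3\epsilon_j}$. The number $r_j$ is dimensionless, so (A15) is unaffected by the change of units.

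**D. The sum over scales.** We count the regular integers by a discrete form of Riesz's rising sun argument. Put

$$d_j=\log_2N(2^j)-4\ell j,\qquad d_j^*=\max_{i\ge j}d_i .$$

Since $\rho\ne0$ and (A8) holds, for large $j$ we have $-4\ell j-K'\le d_j\le-2\ell j+K'$. Therefore, for large $J$,

$$d_J^*-d_{5J}^*\ge6\ell J-2K'\ge4\ell J. \tag{A16}$$

If $j$ is not regular, then $d_j^*=d_{j+1}^*$. If $j$ is regular, then $d_j^*-d_{j+1}^*\le d_j-d_{j+1}\le4\ell$, because $N$ is nondecreasing. So at least $J$ integers in the range $J\le j<5J$ are regular.

If an integer $i$ is regular but not active, then $N(2^{i-1})>\frac12N(2^i)$. It follows that $i-1$ is regular and that $\gamma_{i-1}>2\gamma_i$. Start from a regular $j$ with $J\le j<5J$, and step downward until an active integer is reached. By (A8) and (A11), each $i\ge0$ that is visited satisfies

$$K'2^{2\ell i}\ge N(2^i)\ge2^{-j}N(2^j)\ge c\,2^J .$$

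For large $J$ this forces $i\ge J/(4\ell)$. The descent therefore ends at an active integer $i$ with $J/(4\ell)\le i\le j$, and $\gamma_j\le2^{i-j}\gamma_i$. In particular, the sum of $\gamma_j$ over all starting points that lead to the same $i$ is at most $2\gamma_i$.

Let $S_J$ be the set of active integers in the range $J/(4\ell)\le i<5J$. From (A15) and (A11),

$$\sum_{i\in S_J}r_i^2\ \ge\ c\sum_{i\in S_J}\gamma_i\ \ge\ c\sum_{\substack{J\le j<5J\\ j\ \text{regular}}}\gamma_j\ \ge\ cJ, \tag{A17}$$

which is (9).
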